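\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\usepackage{eucal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\rAC}{\mathrm{AC}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The relative bicentralizer flow of an inclusion\\
without conditional expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
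\maketitle

\begin{abstract}
Let $\cN$ be a factor of type III$_1$ and $\cM$ any von Neumann algebra
containing it. We extend the relative bicentralizer flow to this
setting. We prove that it embeds in the relative flow of weights, and
that the two flows are conjugate on their norm continuous parts.
Neither injectivity nor a conditional expectation is assumed.
\end{abstract}

\section{Introduction}

Haagerup \cite{Ha} completed the classification of injective factors by
proving that an injective factor of type III$_1$ has trivial
bicentralizer, and Popa \cite{Po} obtained a version of this result for
subfactors of finite index. Houdayer and Marrakchi \cite{HM} have
recently proved that every factor of type III$_1$ has trivial
bicentralizer.

Let $\cN\subset\cM$ be an inclusion with a faithful normal conditional
expectation, $\cN$ being a factor of type III$_1$. Ando, Haagerup,
Houdayer and Marrakchi \cite{AHHM} constructed a flow on its relative
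bicentralizer and raised the problem of identifying it with the relative
flow of weights. Masuda \cite{Mas} did so when $\cN$ is injective and the
inclusion is of finite index, or irreducible and discrete. Marrakchi
\cite{Ma1} formulated a general relative bicentralizer conjecture and
proved it in many cases, including that of injective $\cN$. He later
determined the fixed points and eigenoperators of the flow \cite{Ma2}.
The conjecture has now been proved by OpenAI \cite{OA1} and,
independently, by Zhou \cite{Zh}. This settles the problem for inclusions
with expectation. The expectation is essential to these proofs. For
instance, both establish a weak Dixmier property, and that property fails
for $\cN\subset B(H)$ whenever $\cN$ is not injective.

In this paper we remove the expectation. For \emph{every} inclusion
$\cN\subset\cM$ with $\cN$ a factor of type III$_1$, we embed the relative
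bicentralizer flow in the relative flow of weights, and show that the
embedding is an isomorphism between the C$^*$-algebras of norm continuous
elements (Theorem \ref{thm:main}). When there is an expectation, we
recover the known conjugacy of the von Neumann algebraic flows. The proof
uses the absolute theorem of \cite{HM}, but none of the relative theorems
above.

Two things change in the absence of an expectation. First, asymptotic
commutation has to be tested on moving vectors $y_n\eta$, with $y_n\in\cN$
of uniformly bounded norm and modular spectrum (Definition
\ref{df:bicent}). This makes no difference when there is an expectation,
but without it the theorem is false (Example \ref{ex:free}). Second, the
embedding need not be onto (Example \ref{ex:core}).

The core of the paper is a commutant theorem: an operator which
asymptotically commutes with all approximate eigenoperators of the modular
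group of $\cN$ belongs to $\cN'$ (Theorem \ref{thm:comm}). We perturb the
modular group and show that the operator has the same limit in the remote
past and in the remote future. It must then commute with a scattering
operator. We apply this twice, first with an auxiliary system in tensor
position and then with one in free position. The comparison of past and
future is modelled on the stability argument of Haag, Kastler and
Trych-Pohlmeyer \cite{HKT}, and we use the positive commutator method of
Putnam and Kato \cite{Ka}. The first half of Lemma \ref{lem:mean} is close
in spirit to the bounded recovery theorem of \cite{OA2}. The construction
of the flow is adapted from \cite{AHHM}.

\section{Preliminaries and notations}

Von Neumann algebras other than ultrapowers have separable predual, and
representations are unital and normal. We fix a factor $\cN$ of type
III$_1$ and a faithful normal state $\varphi$ on it, with modular group
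$\sigma$, modular operator $\Delta$ and cyclic vector $\Omega$. We put
$\sigma_G(x)=\int G(t)\sigma_t(x)\,dt$ for $G\in L^1(\R)$. An element $a$
has \emph{frequency} $q$ if $\sigma_t(a)=e^{iqt}a$, and the Arveson
spectrum is normalized so that it is then contained in $\{q\}$.

For $K\geq1$, let $\cN(K)$ be the set of elements of norm at most $K$ with
spectrum in $[-K,K]$. By Bernstein's inequalities, for $y\in\cN(K)$ and
$x\in\cN$,
\begin{equation}\label{eq:bern}
\|\sigma_t(y)-y\|\leq K^2|t|,\qquad \|xy\Omega\|\leq Ke^{K/2}\|x\Omega\|.
\end{equation}
A \emph{$q$-sequence} is a bounded sequence $(a_n)$ in $\cN$ such that
$a_n$ has spectrum in $[q-\delta_n,q+\delta_n]$, where $\delta_n\to0$. It
satisfies $\|\sigma_t(a_n)-e^{iqt}a_n\|\leq\delta_n\|a_n\||t|$.

Let $\cQ=\cN^\omega$ be the Ocneanu ultrapower. We keep the letters
$\varphi,\sigma,\Omega$ for $\cQ$, and define $\cQ(K)$ as above. The
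following facts are from \cite[Section 4]{AH}. The maps $\sigma_t$ and
$\sigma_G$ act termwise on representing sequences, and every sequence in
$\cN(K)$ represents an element of $\cQ$. A bounded sequence $(a_n)$
represents an element of the centralizer $\cQ_\varphi$ if and only if
$\lim_\omega\|a_n\varphi-\varphi a_n\|=0$. Finally, $\cQ$ is a factor of
type III on which all faithful normal states are unitarily conjugate.

In particular $(\cQ,\varphi)\cong(\cQ\otimes M_n,\varphi\otimes\psi)$ for
every faithful state $\psi$ on $M_n$. So if $\lambda_i>0$ and
$\sum_{i=1}^n\lambda_i=1$, there are isometries $v_i$ of frequency
$\log\lambda_i$ with $\sum v_iv_i^*=1$. They satisfy
$\varphi(v_ixv_i^*)=\lambda_i\varphi(x)$. A \emph{$q$-row} is a family
$v_1,\dots,v_m\in\cQ$ of frequency $q$ with $\sum v_jv_j^*=1$. One exists
whenever $m\geq e^{-q}$: take $\lambda_i=1/m$ and multiply on the right by
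the adjoint of an isometry of frequency $-q-\log m$.

Fix $f_0\geq0$ with $\int f_0=1$, $c_0=\int|t|f_0(t)\,dt<\infty$ and
Fourier transform supported in $[-1,1]$. For $d>0$, the element
$x^{q,d}=\int f_0(t)e^{-iqt/d}\sigma_{t/d}(x)\,dt$ has spectrum in
$[q-d,q+d]$ and norm at most $\|x\|$. Moreover
\begin{equation}\label{eq:smooth}
\|x^{q,d}-x\|\leq c_0\delta/d\quad\mbox{if }
\|\sigma_t(x)-e^{iqt}x\|\leq\delta|t|\mbox{ for all }t.
\end{equation}

The triviality of the bicentralizer enters only through the next result.

\begin{thm}[\cite{HM}, \cite{Ha}, \cite{HI}]\label{thm:free}
Let $\cP\subset\cQ$ be a $\sigma$-invariant von Neumann subalgebra with
separable predual. Then $\cQ_\varphi$ contains a copy of
$L(\mathbb{F}_\infty)$ which is free from $\cP$ with respect to $\varphi$.
\end{thm}

Indeed, by \cite{HM} and \cite[Theorem 3.1]{Ha}, $\cN$ has a faithful
normal state $\psi$ with $\cN_\psi'\cap\cN=\C$. For such a state,
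\cite[Theorem A]{HI} says that two $\sigma^{\psi^\omega}$-invariant
subalgebras of $\cQ$ with separable predual become free after one of them
is conjugated by a unitary of $\cQ_{\psi^\omega}$. Apply this repeatedly to
a Haar unitary of $\cN_\psi$, and conjugate $\psi^\omega$ to $\varphi$.

Every countable subset of $\cQ$ lies in such a $\cP$. If $u_k$ are the
generators of $L(\mathbb{F}_\infty)$, $y_k,y\in\cP$, and $e\in\cP$ is a
projection, then
\begin{align}
\Big\|\sum u_ky_k\Big\|&\leq\Big\|\sum y_k^*y_k\Big\|^{1/2}
+\Big(\sum\varphi(y_ky_k^*)\Big)^{1/2},\label{eq:kh}\\
\|eu_1y\|&\leq\varphi(e)^{1/2}\|y\|+\varphi(yy^*)^{1/2}.\label{eq:corner}
\end{align}
To see this, let $q_k^{\pm}$ be the projection of the free product Hilbert
space onto the words beginning with $u_k^{\pm1}$. Both inequalities follow
from $u_k=q_k^+u_k+u_kq_k^-$ and
$q_j^\pm xq_k^\pm=\delta_{jk}\varphi(x)q_k^\pm$, $x\in\cP$.

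Now let $\cN\subset\cM\subset B(H)$. As usual, $\rAC(\cN,\varphi)$ is the
set of bounded sequences in $\cN$ with $\|a_n\varphi-\varphi a_n\|\to0$.

\begin{df}\label{df:bicent}
The relative bicentralizer $\rB=\rB(\cN\subset\cM,\varphi)$ is the set of
all $T\in\cM$ such that
\[
z_n^*[T,a_n]y_n\to0\quad\sigma\mbox{-weakly}
\]
for all $(a_n)\in\rAC(\cN,\varphi)$, all $K$ and all $y_n,z_n\in\cN(K)$.
\end{df}

This is a norm closed operator system containing $\cN'\cap\cM$. Theorem
\ref{thm:main}(3) shows that it is the usual relative bicentralizer when
there is an expectation.

The algebra $\cQ$ acts normally on the closed span of the vectors
$(y_n\eta)_n$, with $(y_n)^\omega\in\cQ$ and $\eta\in H$, in the Hilbert
space ultrapower of $H$. For $T\in B(H)$, let $T^\omega$ be the compression
of the ultrapower of $T$ to this subspace. It agrees with $T$ on $H$. For
$T,T'\in B(H)$ and $q\in\R$, the following are equivalent.
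\begin{itemize}
\item[(a)] $T'^\omega a=aT^\omega$ for all $a\in\cQ$ of frequency $q$.
\item[(b)] $z_n^*(T'a_n-a_nT)y_n\to0$ weakly for all $q$-sequences $(a_n)$,
all $K$ and all $y_n,z_n\in\cN(K)$.
\end{itemize}
For (a)$\Rightarrow$(b), apply (a) to subsequences. For the converse, put
(b) in $\varepsilon$--$\delta$ form and note that an element
$(a_n)^\omega$ of frequency $q$ is represented by $(a_n^{q,d})$ for every
$d>0$. In the same way, $T\in\cM$ lies in $\rB$ if and only if $T^\omega$
commutes with $\cQ_\varphi$.

\begin{lem}\label{lem:flow}
For $T\in\rB$ and $q\in\R$ there is a unique $\beta_q(T)\in\cM$ such that
$\beta_q(T)^\omega a=aT^\omega$ for all $a\in\cQ$ of frequency $q$. The
maps $\beta_q$ form a one-parameter group of unital $*$-preserving linear
isometries of $\rB$, and $q\mapsto\beta_q(T)$ is $\sigma$-weakly
continuous.
\end{lem}
\textbf{Proof.} For a $q$-row $(v_j)$ put $Z=\sum v_jT^\omega v_j^*$. If
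$a$ has frequency $q$, then $v_j^*a\in\cQ_\varphi$, so $Za=aT^\omega$. This
property determines $Z$, which is therefore independent of the row.

By smoothing the representatives of a row, we find $q$-sequences
$(v_{j,n})_n$ of contractions with $\sum_jv_{j,n}v_{j,n}^*\to1$ strongly.
Put $T_n=\sum_jv_{j,n}Tv_{j,n}^*$. For any $n_k\to\infty$, the sequences
$(v_{j,n_k})_k$ represent a $q$-row. Hence, for $y_k,z_k\in\cN(K)$, the
number $\lim_{k\to\omega}\la T_{n_k}y_k\eta,z_k\eta'\ra$ is a coefficient
of $Z$ and does not depend on $(n_k)$. Thus $(T_n)$ is Cauchy for each of
the seminorms $\sup_{y,z\in\cN(K)}|\la\,\cdot\,y\eta,z\eta'\ra|$. Its weak
limit $\beta_q(T)\in\cM$ then satisfies $\beta_q(T)^\omega=Z$.

Products of rows are rows. This gives $\beta_q(T)\in\rB$ and the group
law. The formula for $Z$ shows that $\beta_q$ is unital, $*$-preserving and
contractive, hence isometric.

Let $q_n\to0$. Choose contractions $v_{1,n},v_{2,n}$ with spectrum within
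$1/n$ of $q_n$, such that $\sum_jv_{j,n}v_{j,n}^*\to1$ strongly and
$\sum_jv_{j,n}Tv_{j,n}^*-\beta_{q_n}(T)\to0$ weakly. They form
$0$-sequences, so $\beta_{q_n}(T)\to T$ weakly. The group law gives
continuity at the other points. \hfill$\Box$

\medskip

We call $\beta$ the \emph{relative bicentralizer flow}. In the notation of
\cite{AHHM} and \cite{Mas}, $\beta_q=\beta^\varphi_{e^{-q}}$.

On $L^2(\R,dp)$ let $(\tau_qf)(p)=f(p-q)$, write
$\tau_q=\int e^{iqs}dE(s)$, and put
\[
\pi(x)=\int\sigma_s(x)\otimes dE(s),\quad x\in\cN.
\]
Together with $\lambda(t)=1\otimes e^{itp}$, these operators generate the
core $\tN$, which is the centralizer of a dominant weight on
$\cN\bar\otimes B(L^2(\R))$. As in \cite{AHHM}, the \emph{relative flow of
weights} is the relative commutant of this centralizer,
\[
\cW=\tN'\cap(\cM\bar\otimes B(L^2(\R)))=\pi(\cN)'\cap L^\infty(\R,\cM),
\]
with the flow $\theta_q(F)(p)=F(p+q)$. No expectation is needed to define
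it, and $\cW^\theta=\cN'\cap\cM$. We write $\rB_c$ and $\cW_c$ for the sets
of elements whose orbits under $\beta$ and $\theta$ are norm continuous.
The C$^*$-algebra $\cW_c$ is $\sigma$-weakly dense in $\cW$, and its
elements are bounded uniformly continuous $\cM$-valued functions.

\section{Main results}

We first prove four lemmas. In them, $S_0$ is a bounded operator on
$L^2(\cN)$ such that
\begin{equation}\label{eq:hyp}
\la[S_0,a_n]y_n\Omega,z_n\Omega\ra\to0
\end{equation}
for all $q$, all $q$-sequences $(a_n)$, all $K$ and all
$y_n,z_n\in\cN(K)$. We put $S=S_0^\omega\in B(L^2(\cQ))$. It commutes with
every element of $\cQ$ that has a frequency. Let
\[
\cL_K=\{x\in\cQ\mid\|x\|\leq K,\ \|\sigma_t(x)-x\|\leq K|t|
\mbox{ for all }t\}.
\]
Then $S$ has the following uniform property.
\begin{itemize}
\item[(H)] Given $q,K,\varepsilon$, there is $\delta>0$ such that
$|\la[S,a]y\Omega,z\Omega\ra|\leq\varepsilon$ whenever $y,z\in\cL_K$,
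$\|a\|\leq K$ and $\|\sigma_t(a)-e^{iqt}a\|\leq\delta|t|$ for all $t$.
\end{itemize}
Indeed, by (\ref{eq:smooth}) we may replace $y,z$ by $y^{0,d},z^{0,d}$ with
$d$ large, and $a$ by $a^{q,\sqrt\delta}$. The $\varepsilon$--$\delta$ form
of (\ref{eq:hyp}) then applies to the smoothed representing sequences.

Fix a smooth real function $\chi$ supported in $[0,1]$ with
$\int\chi^2=1$. Given a norm continuous family $h(t)$ of bounded
self-adjoint operators, let $w_t$ be the unitary solution of
$\dot w_t=-ih(t)w_t$, $w_0=1$. For real $L$ \emph{of either sign}, put
\[
m_L(X)=\int_0^1\chi(s)^2\,w_{Ls}^*Xw_{Ls}\,ds.
\]

\begin{lem}\label{lem:mean}
Take $h(t)=\sigma_t(h)$ with $h=h^*\in\cL_K$. Then
\[
\la(m_L(S)-m_{L'}(S))y\Omega,z\Omega\ra\to0\quad\mbox{as }|L|,|L'|\to\infty,
\]
uniformly in $h,y,z\in\cL_K$.
\end{lem}
\textbf{Proof.} We first show that
\[
I_L=\int_0^1\chi(s)^2\la[S,\sigma_{Ls}(x)]y\Omega,
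\sigma_{Ls}(x)z\Omega\ra\,ds\to0\quad(|L|\to\infty),
\]
uniformly in $y,z\in\cL_K$ and unitaries $x\in\cL_K$. Assume $|L|\geq1$.
For $k\in\mathbb{Z}$ put $p_k=2\pi k/L$ and
\[
x_k=\int_0^1\chi(s)e^{-2\pi iks}\sigma_{Ls}(x)\,ds.
\]
Define $x_k'$ in the same way with $\chi'$ in place of $\chi$, and let
$c=\|\chi'\|_2$. Then
$\frac{d}{dt}\sigma_t(x_k)=\sigma_t(ip_kx_k-L^{-1}x_k')$. Parseval's
identity gives
\begin{gather*}
\sum x_k^*x_k=\sum x_kx_k^*=1,\qquad
\sum x_k'^*x_k'=\sum x_k'x_k'^*=c^2,\\
\sum p_k^2x_k^*x_k\leq(K+c)^2,\qquad
I_L=\sum\la[S,x_k]y\Omega,x_kz\Omega\ra.
\end{gather*}
So the terms with $|p_k|>\Lambda$ contribute at most
$2\|S\|K^2(K+c)/\Lambda$ to $I_L$. Fix a large $\Lambda$.

For $|p_k|\leq\Lambda$ choose an isometry $v_k$ of frequency
$-\Lambda-p_k$. Choose free Haar unitaries $u_k\in\cQ_\varphi$, free from
all the $v_k,x_k,x_k'$, and independent random signs $\epsilon_k$. Put
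\[
Y=\sum_{|p_k|\leq\Lambda}\epsilon_ku_kv_kx_k.
\]
By (\ref{eq:kh}), applied to $Y$ and to the same sum with $x_k'$, we have
$\|Y\|\leq2$ and $\|\sigma_t(Y)-e^{-i\Lambda t}Y\|\leq2c|t|/|L|$. In
particular $Yz\in\cL_{K'}$, where $K'$ depends only on $K$ and $\Lambda$.
By (H), $\la[S,Y]y\Omega,Yz\Omega\ra\to0$ uniformly. Since $S$ commutes
with the isometries $u_kv_k$, the mean of this number over the signs is
$\sum_{|p_k|\leq\Lambda}\la[S,x_k]y\Omega,x_kz\Omega\ra$. Hence $I_L\to0$
uniformly.

Now let $\varphi^h$ be Araki's perturbation of $\varphi$ \cite{Ar1},
\cite{Ar2}. It is faithful and normal,
$[D\varphi^h:D\varphi]_t=w_t^*$, and $\mu=\varphi^h(1)$ satisfies
$|\log\mu|\leq\|h\|$. Choose a unitary $u\in\cQ$ with
$\varphi^h=\mu\,\varphi(u\cdot u^*)$. Then
$w_t=\mu^{-it}\sigma_t(u^*)u$. Since $\|w_t-1\|\leq K|t|$, we get
$u\in\cL_{2K}$. Moreover
\[
w_t^*Sw_t=u^*Su+u^*\sigma_t(u)[S,\sigma_t(u^*)]u.
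\]
Apply the first part to $u^*,uy,uz$. It shows that
$\la(m_L(S)-u^*Su)y\Omega,z\Omega\ra$ tends to $0$ uniformly as
$|L|\to\infty$. \hfill$\Box$

\medskip

We shall transfer this property to other operators. Let $h_\kappa(t)$,
$0\leq\kappa\leq1$, be a jointly norm continuous family of bounded
self-adjoint operators, with associated $w_t^\kappa$ and $m_L^\kappa$. Call
a bounded operator $X$ \emph{stable} for this family if, for
$\zeta,\zeta'$ in a total set,
\[
\sup_\kappa|\la(m^\kappa_L(X)-m^\kappa_{L'}(X))\zeta,\zeta'\ra|\to0
\quad\mbox{as }|L|,|L'|\to\infty.
\]
We then write $X_\kappa$ for the weak limit of $m_L^\kappa(X)$.

\begin{lem}\label{lem:scat}
If $X$ is stable, then $\kappa\mapsto X_\kappa$ is weakly continuous.
Suppose that $b$ commutes with $X$ and that, for a given $\kappa$,
$(w_t^\kappa)^*bw^\kappa_t\to b_\pm$ $*$-strongly as $t\to\pm\infty$. Then
$X_\kappa$ commutes with $b_+-b_-$.
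\end{lem}
\textbf{Proof.} Each coefficient of $X_\kappa$ is a uniform limit of
continuous functions of $\kappa$. Since $w_t^*Xw_t$ commutes with
$w_t^*bw_t$, we have $[w_t^*Xw_t,b_\pm]\to0$ weakly as $t\to\pm\infty$.
Letting $L\to+\infty$ in $m^\kappa_L(X)$ gives $[X_\kappa,b_+]=0$, and
letting $L\to-\infty$ gives $[X_\kappa,b_-]=0$. \hfill$\Box$

\medskip

For each $n$ fix isometries $v_1,\dots,v_n\in\cQ$ of frequency $-\log n$
with $\sum v_iv_i^*=1$. The $v_iv_j^*$ span a copy of $M_n$ in
$\cQ_\varphi$, whose unitary group we denote by $U(n)$. The endomorphism
$\rho_n(x)=\sum v_ixv_i^*$ preserves $\varphi$ and commutes with $\sigma$,
and its range commutes with $M_n$.

\begin{lem}\label{lem:tensor}
As $n\to\infty$, $\la[S,\rho_n(k)]z\Omega,\rho_n(x)z'\Omega\ra\to0$
uniformly in $k,x,z,z'\in\cQ(K)$.
\end{lem}
\textbf{Proof.} Suppose not. Along a subsequence, still indexed by $n$,
there are $k_n=k_n^*,x_n,z_n,z_n'\in\cQ(K)$ for which these numbers stay
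away from $0$. Define $R_n$ on $L^2(\cQ)$ by
\[
\la R_ny\Omega,y'\Omega\ra=\la S\rho_n(y)z_n\Omega,\rho_n(y')z_n'\Omega\ra.
\]
The $R_n$ are uniformly bounded by (\ref{eq:bern}). Define $R$ on
$L^2(\cQ^\omega)$ by
$\la Ry\Omega,y'\Omega\ra=\lim_\omega\la R_ny_n\Omega,y_n'\Omega\ra$, and
put $k=(k_n)^\omega$. Then $\la[R,k]\Omega,(x_n)^\omega\Omega\ra\neq0$. We
shall show that $[R,k]=0$.

Let $\fF$ be the full Fock space over $\C^2$, with vacuum $\Omega_0$ and
vacuum projection $\Pi$. Let $\ell_j$ and $r_j$ $(j=1,2)$ be the left and
right creation operators, and $s_j=\ell_j+\ell_j^*$. On
$L^2(\cQ^\omega)\otimes\fF$ put
\[
X=R\otimes1,\qquad h_\kappa(t)=K\otimes s_1+\kappa\,\sigma_t(k)\otimes s_2.
\]

\noindent\textbf{Claim.} $X$ is stable for $h_\kappa$.

\smallskip

For $g\in U(n)$, the formula $\Theta_g(y\otimes a)=\rho_n(y)gag^*$ defines
a homomorphism $\cQ\otimes M_n\to\cQ$ which intertwines
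$\sigma\otimes\mathrm{id}$ and $\sigma$. Since $S$ commutes with $M_n$, and
$\int gag^*dg=\mathrm{tr}(a)$, we have
\begin{equation}\label{eq:avg}
\int\la S\Theta_g(y\otimes a)z_n\Omega,
\Theta_g(y'\otimes a')z_n'\Omega\ra\,dg
=\la R_ny\Omega,y'\Omega\ra\,\mathrm{tr}(a'^*a).
\end{equation}
Choose uniformly bounded self-adjoint $s_1^{(n)},s_2^{(n)}\in M_n$ which
converge in joint distribution to $s_1,s_2$ \cite{Vo}. Let $f,f'$ be
noncommutative polynomials, and let $(y_n),(y_n')$ be sequences in some
$\cQ(K')$. Apply Lemma \ref{lem:mean} to the perturbation
$\Theta_g(K\otimes s_1^{(n)}+\kappa k_n\otimes s_2^{(n)})$ and the test
elements
\[
\Theta_g(y_n\otimes f(s_1^{(n)},s_2^{(n)}))z_n,\qquad
\Theta_g(y'_n\otimes f'(s_1^{(n)},s_2^{(n)}))z'_n.
\]
All three lie in one set $\cL_{K''}$, so the estimate is uniform in $n,g$
and $\kappa$. Average over $g$ by (\ref{eq:avg}), and let $n\to\omega$ with
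$L,L'$ fixed. The limit can be taken termwise in the Dyson series of
$w_t$, since the series converges uniformly and its integrands are
equicontinuous. We obtain the required estimate for the vectors
$y\Omega\otimes f(s_1,s_2)\Omega_0$ and
$y'\Omega\otimes f'(s_1,s_2)\Omega_0$. Such vectors are total, so the Claim
holds.

\smallskip

We have $[r_i^*,s_j]=-[r_i,s_j]=\delta_{ij}\Pi$. Put
\[
A=i(r_1^*-r_1),\qquad C=(4-(r_1+r_1^*)^2)^{1/2},
\]
regarded as operators on the tensor product. Then $C$ commutes with
$w_t^\kappa$. Also $A^2+(r_1+r_1^*)^2=2(r_1^*r_1+r_1r_1^*)\leq4$, so
$-C\leq A\leq C$. Since $\frac{d}{dt}w_t^*Aw_t=2Kw_t^*\Pi w_t$, we get
\begin{equation}\label{eq:kato}
\int_\R\|\Pi w_t^\kappa\zeta\|^2dt\leq K^{-1}\la C\zeta,\zeta\ra.
\end{equation}
Thus $(W_\kappa\zeta)(t)=\Pi w^\kappa_t\zeta$ defines uniformly bounded
operators into the space of square integrable vector functions.

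As $\kappa\to0$, $w_t^\kappa\to w_t^0$ in norm, locally uniformly in $t$.
So $W_\kappa^*\to W_0^*$ strongly and $W_\kappa\to W_0$ weakly. Let
$\nu(x)=\sqrt{4-x^2}/2\pi$ on $[-2,2]$, and
$\hat\nu(t)=\int e^{-itx}\nu(x)\,dx$. For $\zeta=\eta\otimes\Omega_0$ we
have $\Pi w_t^0\zeta=\hat\nu(Kt)\zeta$, and
\[
\int|\hat\nu(t)|^2dt=2\pi\int\nu^2=\int\sqrt{4-x^2}\,\nu(x)\,dx
=\la C\Omega_0,\Omega_0\ra.
\]
Hence (\ref{eq:kato}) is an equality for these $\zeta$ at $\kappa=0$. It
follows that $\|W_\kappa\zeta\|\leq\|W_0\zeta\|$, and so
$W_\kappa\zeta\to W_0\zeta$ in norm.

Now take $b=1\otimes r_2^*$, which commutes with $X$. We have
\[
\frac{d}{dt}w_t^*bw_t=-i\kappa\,w_t^*(\sigma_t(k)\otimes\Pi)w_t.
\]
By (\ref{eq:kato}), the $*$-strong limits $b_\pm$ exist, and
$b_+-b_-=-i\kappa\Gamma_\kappa$. Here
$\Gamma_\kappa=W_\kappa^*\mathbf{k}W_\kappa$ is self-adjoint, $\mathbf{k}$
being multiplication by the function $t\mapsto\sigma_t(k)$. Lemma
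\ref{lem:scat} gives, for $\kappa>0$,
\[
\la X_\kappa\Gamma_\kappa\zeta,\zeta'\ra
=\la X_\kappa\zeta,\Gamma_\kappa\zeta'\ra.
\]
Let $\kappa\to0$, with $\zeta,\zeta'\in L^2(\cQ^\omega)\otimes\Omega_0$.
On these vectors $\Gamma_\kappa\to\Gamma_0$ strongly, while
$X_\kappa\to X_0=X$ weakly. We obtain $[R,\sigma_G(k)]=0$, where
$G(t)=|\hat\nu(Kt)|^2$.

The same argument applies to each $\sigma_s(k)$. So convolution with $G$
annihilates every coefficient of $t\mapsto[R,\sigma_t(k)]$. These
coefficients have spectrum in $[-K,K]$. The Fourier transform of $G$ is a
rescaling of $\nu*\nu$, and is positive on $(-4K,4K)$. Hence $[R,k]=0$, a
contradiction. \hfill$\Box$

\medskip

The next lemma says that $[S,y]$ becomes negligible when a large random
unitary is placed to its right.

\begin{lem}\label{lem:random}
As $n\to\infty$,
\[
\int_{U(n)}\la[S,y]gz\Omega,y'gz'\Omega\ra\,dg\to0
\]
uniformly in $y,y',z,z'\in\cQ(K)$.
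\end{lem}
\textbf{Proof.} Choose a Haar unitary $u\in\cQ_\varphi$ which is free from
$y,y'$ and $M_n$. Put
\[
y_{ij}=\sqrt n\,v_i^*uyv_j,\qquad y_{ij}'=\sqrt n\,v_i^*uy'v_j.
\]
These elements have spectrum in $[-K,K]$. With $e_j=v_jv_j^*$,
(\ref{eq:bern}) gives $\varphi(ye_jy^*)\leq K^2e^K/n$. Applying
(\ref{eq:corner}) to $e_iuye_j$, we get
$\|y_{ij}\|\leq K(1+e^{K/2})$, and likewise for $y'_{ij}$.

For every operator $Z$ we have
$\int g^*Zg\,dg=n^{-1}\sum_{j,l}v_lv_j^*Zv_jv_l^*$. Take $Z=y'^*[S,y]$, and
insert $1=\sum_iu^*v_iv_i^*u$ between its two factors. Since $S$ commutes
with $u$, the $v_i$ and their adjoints, we obtain
\[
\int g^*y'^*[S,y]g\,dg
=\frac1{n^2}\sum_{i,j}\rho_n(y_{ij}')^*[S,\rho_n(y_{ij})].
\]
The result follows from Lemma \ref{lem:tensor}. \hfill$\Box$

\medskip

We can now prove the commutant theorem.

\begin{thm}\label{thm:comm}
Let a factor $\cN$ of type III$_1$ act on $H$, and let $T\in B(H)$. Suppose
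that $z_n^*[T,a_n]y_n\to0$ weakly for all $q\in\R$, all $q$-sequences
$(a_n)$, all $K$ and all $y_n,z_n\in\cN(K)$. Then $T\in\cN'$.
\end{thm}
\textbf{Proof.} The vectors $\eta\in H$ for which
$V_\eta:x\Omega\mapsto x\eta$ is bounded are dense. For two such vectors,
$S_0=V_{\eta'}^*TV_\eta$ satisfies (\ref{eq:hyp}), and
$\la[T,x]\eta,\eta'\ra=\la[S_0,x]\Omega,\Omega\ra$. So it suffices to show
that (\ref{eq:hyp}) implies $S_0\in\cN'$.

Consider the Fock space
\[
\fF=\bigoplus_{l\geq0}\big(L^2(\cN)\otimes L^2(\R)\big)^{\otimes l}
\otimes L^2(\cN).
\]
Let $\cN$ act on the first tensor factor of each summand, and let $X$ act
as $S_0$ on the \emph{last} one. For $\xi\in L^2(\R)$ put
$\ell(\xi)\zeta=\Omega\otimes\xi\otimes\zeta$. Fix $k\in\cN$ with compact
spectrum, and put
\begin{gather*}
\gamma_t(p)=e^{itp}e^{-p^2-p/4},\qquad s_t=\ell(\gamma_t)+\ell(\gamma_t)^*,\\
h_\kappa(t)=\kappa\big(s_t\sigma_t(k)+\sigma_t(k^*)s_t\big).
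\end{gather*}
In Steps 1--3 we show that $X$ is stable for $h_\kappa$.

\medskip

\noindent\textit{Step 1. A model inside $\cQ$.} Fix $m$. For
$1\leq i\leq m^2$ put $p_i=-i/m$ and $p_{-i}=i/m$. Let $e_i\in L^2(\R)$ be
the normalized indicator function of $[p_i,p_i+1/m]$, and let $e_{-i}$ be
its reflection. The letters $a,a'$ will range over
$\pm1,\dots,\pm m^2$. Let $\fF_m\subset\fF$ be the subspace obtained by
replacing $L^2(\R)$ with the span of the $e_a$. Put
\[
\gamma_t^m=m^{-1/2}\sum_a\gamma_t(p_a)e_a.
\]
Then $\gamma_t^m\to\gamma_t$ in $L^2(\R)$, locally uniformly in $t$. The
functions $t\mapsto\gamma_t^m$ are bounded and Lipschitz, uniformly in $m$.

Choose isometries $t_i\in\cQ$ of frequency $p_i$. For given $n$, let $\cP$
be the von Neumann algebra generated by $\cN$, $M_n$ and the $t_i$. By
Theorem \ref{thm:free} there is a circular system $(c_i)$ in $\cQ_\varphi$
which is free from $\cP$. We use the Fock model of the free product
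\cite{Sh2}. On the subspace $L^2(\cP\vee W^*(c_i))$ of $L^2(\cQ)$ we have
$c_i=\ell_i+\ell_{-i}^*$, where
\[
\ell_a^*x\ell_{a'}=\delta_{aa'}\varphi(x)\quad(x\in\cP),\qquad
\ell_a^*L^2(\cP)=0.
\]
Let $g_i$ be independent Haar distributed elements of $U(n)$, and put
\[
D_i=c_ig_it_i,\quad D_{-i}=e^{-p_i/2}D_i^*,\quad
\lambda_i=\ell_ig_it_i,\quad
\lambda_{-i}=e^{-p_i/2}t_i^*g_i^*\ell_{-i}.
\]
Then $D_a\in\cQ$ has frequency $p_a$, and
$D_a=\lambda_a+e^{p_a/2}\lambda_{-a}^*$. Since
$\varphi(t_ixt_i^*)=e^{p_i}\varphi(x)$, we have
\[
\lambda_a^*x\lambda_{a'}=\delta_{aa'}\varphi(x)\quad(x\in\cN),\qquad
\lambda_a^*L^2(\cN)=0.
\]
Therefore
\[
\Psi(x_0\Omega\otimes e_{a_1}\otimes\cdots\otimes x_{l-1}\Omega\otimes
e_{a_l}\otimes\eta)=x_0\lambda_{a_1}\cdots x_{l-1}\lambda_{a_l}\eta
\]
defines an isometry $\Psi:\fF_m\to L^2(\cQ)$. It commutes with $\cN$, and
it intertwines $\ell(e_a),\ell(e_a)^*$ with $\lambda_a,\lambda_a^*$.

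Put $s^m=m^{-1/2}\sum_a\gamma_0(p_a)D_a\in\cQ$. Since
$e^{p/2}\gamma_t(p)=\overline{\gamma_t(-p)}$, we have
\[
\sigma_t(s^m)=\sum_am^{-1/2}\big(\gamma_t(p_a)\lambda_a
+\overline{\gamma_t(p_a)}\lambda_a^*\big).
\]
So $s^m$ is self-adjoint and lies in a set $\cL_K$ independent of $m,n$ and
the $g_i$. Furthermore, $\Psi$ intertwines
$\ell(\gamma_t^m)+\ell(\gamma_t^m)^*$ with $\sigma_t(s^m)$.

\medskip

\noindent\textit{Step 2. The operator $S$ in this model.} Let $X^m$ be a
weak cluster point of $\mathbb{E}(\Psi^*S\Psi)$ as $n\to\infty$, where
$\mathbb{E}$ is the mean over the $g_i$. Extend $X^m$ by $0$ to $\fF$. We
show that $X^m\to X$ weakly.

Call a vector
$\zeta=x_0\Omega\otimes e_{a_1}\otimes\cdots\otimes e_{a_l}\otimes x_l\Omega$
\emph{simple} if the $x_j$ have compact spectrum and the $|a_j|$ are
distinct. The projection onto the closed span of the simple vectors tends
strongly to $1$ as $m\to\infty$. Hence it is enough to prove
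$\la X^m\zeta,\zeta'\ra=\la X\zeta,\zeta'\ra$ for simple $\zeta,\zeta'$.
This is clear if $l=0$, so assume $l\geq1$.

Because the $|a_j|$ are distinct, no annihilation term contributes to
$V=x_0D_{a_1}\cdots x_{l-1}D_{a_l}$ on $L^2(\cN)$. Thus
$\Psi\zeta=Vx_l\Omega$ and $\Psi X\zeta=VSx_l\Omega$, so that
\[
\la S\Psi\zeta,\Psi\zeta'\ra-\la X\zeta,\zeta'\ra
=\la[S,V]x_l\Omega,\Psi\zeta'\ra.
\]
Let $g=g_{a_l}$ if $a_l>0$, and $g=g_{-a_l}^*$ if $a_l<0$. In either case
$g$ is Haar distributed. The word $V$ contains $g$ exactly once, followed
only by $t_i$ or $c_i^*$, with $i=|a_l|$. These commute with $S$, as does
$g$. Hence $[S,V]x_l\Omega=[S,y]gz\Omega$, with $y,z$ independent of $g$.

If $e_{a_l}$ does not occur in $\zeta'$, the mean over $g$ vanishes, as one
sees by multiplying $g$ by scalars. Otherwise
$\Psi\zeta'=y'gz'\Omega$, with $y',z'$ independent of $g$. The elements
$y,z,y',z'$ lie in a set $\cQ(K)$ that depends neither on $n$ nor on the
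other $g_i$. By Lemma \ref{lem:random} the mean tends to $0$ as
$n\to\infty$, as required.

\medskip

\noindent\textit{Step 3. Stability.} Apply Lemma \ref{lem:mean} to
$h=\kappa(s^mk+k^*s^m)$. As test elements take two fixed monomials in the
$\sigma_t(s^m)$ and in elements of $\cN$ with compact spectrum. The
estimate is uniform in $\kappa,m,n$ and the $g_i$. Pull it back by $\Psi$,
average over the $g_i$, and pass to the cluster point. This gives the same
estimate for $X^m$, with $\gamma_t^m$ in place of $\gamma_t$.

Now let $m\to\infty$ with $L,L'$ fixed. The propagators and test vectors
converge in norm, and $X^m\to X$ weakly. So the estimate holds for $X$ and
$h_\kappa$, on vectors obtained by applying monomials in the $s_t$ and in
elements of $\cN$ with compact spectrum to $\Omega$. These vectors are
total, because the $\gamma_t$ are total in $L^2(\R)$. Hence $X$ is stable.

\medskip

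\noindent\textit{Step 4. Scattering.} Let $U$ be the reflection of
$L^2(\R)$ in the hyperplane $\gamma_0^\perp$. Let $b$ act on $\fF$ as $U$
on every factor $L^2(\R)$, and trivially on the other factors. Then
$b^2=1$, $b$ commutes with $\cN$ and $X$, and $b\ell(\xi)b=\ell(U\xi)$. We
have
\[
\gamma_t-U\gamma_t=G(t)\gamma_0,\qquad
G(t)=2\la\gamma_t,\gamma_0\ra/\|\gamma_0\|^2,
\]
and $G$ is a Schwartz function. So $\|[h_1(t),b]\|$ is integrable. Since
$\frac{d}{dt}w_t^*bw_t=i\kappa w_t^*[h_1(t),b]w_t$, the limits $b_\pm$
exist in norm. By dominated convergence,
\[
\kappa^{-1}(b_+-b_-)\to i\int[h_1(t),b]\,dt
\]
in norm as $\kappa\to0$. Since $X_\kappa\to X_0=X$ weakly, Lemma
\ref{lem:scat} shows that $X$ commutes with this integral. It therefore
commutes with
\[
Z=\int\big(h_1(t)-bh_1(t)b\big)\,dt.
\]
For $\eta$ in the summand $L^2(\cN)$ of $\fF$,
\[
Z\eta=\Omega\otimes\gamma_0\otimes\sigma_G(k)\eta
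+\sigma_G(k^*)\Omega\otimes\gamma_0\otimes\eta.
\]
Hence $0=[X,Z]\eta=\Omega\otimes\gamma_0\otimes[S_0,\sigma_G(k)]\eta$.

The Fourier transform of $G$ is smooth and vanishes nowhere. So every
element of $\cN$ with compact spectrum has the form $\sigma_G(k)$, with $k$
of compact spectrum. Such elements are $\sigma$-weakly dense, and thus
$S_0\in\cN'$. \hfill$\Box$

\medskip

For $T\in\rB$, define $\hat T\in L^\infty(\R,\cM)$ by
$\hat T(p)=\beta_p(T)$. The following is our main theorem.

\begin{thm}\label{thm:main}
Let $\cN\subset\cM$ be any inclusion of von Neumann algebras such that
$\cN$ is a factor of type III$_1$. \\
$(1)$ The map $T\mapsto\hat T$ is a unital $*$-preserving linear isometry
from $\rB(\cN\subset\cM,\varphi)$ into $\cW$, and it intertwines $\beta$
and $\theta$. \\
$(2)$ $\rB_c$ is a C$^*$-subalgebra of $\cM$, and $T\mapsto\hat T$ is a
conjugacy of C$^*$-dynamical systems
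\[
\{\rB_c,\beta\}\cong\{\cW_c,\theta\}.
\]
In particular, the image of $\rB$ is $\sigma$-weakly dense in $\cW$. \\
$(3)$ Suppose there is a faithful normal conditional expectation
$\cM\to\cN$. Then $\{\rB,\beta\}$ is the relative bicentralizer flow of
{\upshape\cite{AHHM}}, and $T\mapsto\hat T$ is a conjugacy of this flow
onto $\{\cW,\theta\}$.
\end{thm}
\textbf{Proof.} (1) By Lemma \ref{lem:flow}, we need only show that
$\hat T$ commutes with $\pi(\cN)$. We check the hypothesis of Theorem
\ref{thm:comm} for the representation $\pi$. Let $(a_n)$ be a $q$-sequence
and $y_n,z_n\in\cN(K)$.

By (\ref{eq:bern}), $\pi(y_n)(\eta\otimes f)$ is approximated in norm,
uniformly in $n$, by finite sums
$\sum_j\sigma_{s_j}(y_n)\eta\otimes E(I_j)f$, with intervals $I_j$ and
points $s_j\in I_j$ independent of $n$. The same holds for $z_n$. Moreover
$\pi(a_n)-a_n\otimes\tau_q$ and its adjoint tend to $0$ on $\xi\otimes f$,
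uniformly for $\xi$ in bounded sets. So it suffices to consider
\begin{multline*}
\la[\hat T,a_n\otimes\tau_q](y_n\eta\otimes f),z_n\eta'\otimes f'\ra\\
=\int\la(\beta_p(T)a_n-a_n\beta_{p-q}(T))y_n\eta,z_n\eta'\ra
f(p-q)\overline{f'(p)}\,dp.
\end{multline*}
The integrand tends to $0$ for each $p$, by Lemma \ref{lem:flow} and the
equivalence of (a) and (b). Dominated convergence finishes the proof.

(2) By (1), $\rB_c$ is mapped into $\cW_c$. Conversely, let $F\in\cW_c$,
and let $a\in\cN$ be a contraction with spectrum in
$[q-\delta,q+\delta]$. Take a smooth function $f$ supported in
$[-\varepsilon,\varepsilon]$ with $\|f\|_2=1$, and unit vectors
$\eta,\eta'\in H$. On $\eta\otimes f$, the operator
$\pi(a)-a\otimes\tau_q$ has norm at most $\delta\|df/dp\|_2$. The same
bound holds for its adjoint on $\eta'\otimes\tau_qf$. From
$\la[F,\pi(a)](\eta\otimes f),\eta'\otimes\tau_qf\ra=0$ we get
\[
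\|F(q)a-aF(0)\|\leq2\sup_{|p-p'|\leq\varepsilon}\|F(p)-F(p')\|
+2\delta\|F\|\,\|df/dp\|_2.
\]
Thus $\|F(q)a_n-a_nF(0)\|\to0$ for every $q$-sequence. It follows that
$F(0)\in\rB$ and $\beta_q(F(0))=F(q)$. So the $*$-homomorphism
$F\mapsto F(0)$ maps $\cW_c$ onto $\rB_c$ and is inverse to
$T\mapsto\hat T$.

(3) Extend $\varphi$ to $\cM$ by the expectation and take $H=L^2(\cM)$.
Then (\ref{eq:bern}) holds for $x\in\cM$. So if $[T,a_n]\to0$ strongly for
all $(a_n)\in\rAC(\cN,\varphi)$, then $[T,a_n]y_n\Omega\to0$. As $\Omega$
is separating, $[T,a_n]y_n\to0$ strongly, and $T\in\rB$.

Conversely, let $T\in\rB$ and let $u\in\cQ_\varphi\subset\cM^\omega$ be
unitary. In $L^2(\cM^\omega)$ we have
\[
\la u^*Tu\Omega,T\Omega\ra=\|T\Omega\|^2=\|u^*Tu\Omega\|^2,
\]
so $u^*Tu=T$. Hence $\rB=\cQ_\varphi'\cap\cM$, which is the usual relative
bicentralizer. The flow of \cite[Theorem A]{AHHM} has the property that
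defines $\beta$ in Lemma \ref{lem:flow}, so the two coincide. Now $\rB$ is
a von Neumann algebra and $T\mapsto\hat T$ is a normal injective
$*$-homomorphism. Its image is $\sigma$-weakly closed, and equals $\cW$ by
(2). \hfill$\Box$

\medskip

The following corollary extends \cite[Theorem C]{Ma2}, for factors $\cN$,
and Popa's criterion \cite[Theorem 4.2]{Po} to arbitrary inclusions.

\begin{cor}\label{cor:eigen}
Let $\cN\subset\cM$ be as in Theorem \ref{thm:main}. \\
$(1)$ Let $s\in\R$ and $T\in\cM$. Then $T\in\rB$ and
$\beta_q(T)=e^{-iqs}T$ for all $q$ if and only if $Tx=\sigma_s(x)T$ for all
$x\in\cN$. In particular $\rB^\beta=\cN'\cap\cM$, and the relative
bicentralizer flow of every irreducible inclusion is ergodic. \\
$(2)$ $\rB=\cN'\cap\cM$ if and only if $\cW=\cN'\cap\cM$.
\end{cor}
\textbf{Proof.} By Theorem \ref{thm:main}, the first condition in (1) means
that $T\otimes e^{-isp}\in\cW$. Since
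$\lambda(s)\pi(x)\lambda(s)^*=\pi(\sigma_s(x))$, this is equivalent to the
second condition. Statement (2) follows from the density of $\cW_c$ in
$\cW$. \hfill$\Box$

\medskip

\noindent\textbf{Remark.} In \cite{Mas} the relative flow of weights is
realized on $\cN'\cap\tM$. For the inclusions treated there, $\rB$ is
generated by operators $V$ with $Vx=\sigma_s(x)V$, and these are fixed by
the modular group of $\cM$. For them $\hat V=\lambda(s)^*V$. So in that
case $\cW=\cN'\cap\tM$, and our map is the conjugacy found by Masuda.

\bigskip

We close with two examples, which show that neither the form of Theorem
\ref{thm:main}(2) nor the sequences $y_n,z_n$ in Definition
\ref{df:bicent} can be dispensed with.

\begin{exam}\label{ex:core}
\upshape
Let $\cM=B(L^2(\cN))$. By the commutation theorem for crossed products,
$\cW=\tN'$ is generated by $\cN'\otimes1$ and the unitaries
$\Delta^{it}\otimes e^{-itp}$. It is the core of $\cN'$, with its dual
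action. Thus the bicentralizer flow of $\cN\subset B(L^2(\cN))$ recovers
this trace scaling action. It fixes $\cN'$, and
$\beta_q(\Delta^{it})=e^{-iqt}\Delta^{it}$.

The function $F(p)=1_{[0,\infty)}(\log\Delta-p)$ belongs to $\cW$. Its
coefficient $\la F(p)\Omega,\Omega\ra=1_{(-\infty,0]}(p)$ is not almost
everywhere equal to a continuous function. So $F$ is not of the form
$\hat T$, and the embedding of Theorem \ref{thm:main}(1) is not onto.
\end{exam}

\begin{exam}\label{ex:free}
\upshape
Let $\cN$ be the free Araki--Woods factor \cite{Sh1} of an orthogonal
representation of $\R$ with no point spectrum, acting on its Fock space
$H$, and let $\varphi$ be the vacuum state. Then $\cN$ is of type III$_1$.
Its commutant is generated by the operators $r(\xi)+r(\xi)^*$, where $r$
denotes right creation and $\xi$ runs over a total real subspace of the one
particle space. Let $\mathcal{T}$ be the unital $*$-algebra generated by
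these $r(\xi)$. Let $(a_n)$ be any bounded sequence in $\cN$ with
$\|a_n\varphi-\mu\varphi a_n\|\to0$ for some $\mu>0$. We claim that
$[T,a_n]\to0$ strongly for all $T\in\mathcal{T}$.

The spectral measure $\nu_\xi$ of $\xi$ for $\log\Delta$ has no atoms, and
\[
\|1_I(\log\Delta)r(\xi)\|^2\leq\sup_s\nu_\xi(I+s)
\]
for every interval $I$. The spectral measures of $a_n\Omega$ concentrate at
one point, so $r(\xi)^*a_n\Omega\to0$. Hence $[T,a_n]\Omega\to0$ for every
monomial $T$ ending with some $r(\xi)^*$. A monomial
$r(\xi_1)\cdots r(\xi_l)$ differs from
$\prod_j(r(\xi_j)+r(\xi_j)^*)\in\cN'$ by monomials of that kind and
monomials of lower degree. By induction, $[T,a_n]\Omega\to0$ for all
$T\in\mathcal{T}$. The claim now follows from
\[
[T,a_n]T'\Omega=[TT',a_n]\Omega-T[T',a_n]\Omega
\]
and the density of $\mathcal{T}\Omega$.

Suppose that the definitions of \cite{AHHM} were used unchanged for
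$\cN\subset B(H)$. Then $r(\xi)^*$ would be a fixed point of the relative
bicentralizer flow. But for $\xi\neq0$ it does not belong to
$\cN'=\cW^\theta$, since it annihilates the separating vector $\Omega$. So
Theorem \ref{thm:main} and Corollary \ref{cor:eigen} would both fail.
\end{exam}

\end{document}
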